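\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linearity of 2-local triple homomorphisms]{A short proof that 2-local
triple homomorphisms on JBW$^*$-triples are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burgos, Fern\'andez-Polo, Garc\'es and
Peralta that 2-local triple homomorphisms from a JBW$^*$-triple into a
JB$^*$-triple are linear and preserve triple products. The difference quotients
of such a map in the direction of a tripotent are tripotents, and convexity
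forces them to coincide. Neither the Mackey--Gleason theorem nor a type
decomposition is needed. By a separate argument we also extend the theorem to
arbitrary JB$^*$-triples, which answers two questions of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The Kowalski--S{\l}odkowski theorem \cite{KS} shows that the linearity of a
character on a complex Banach algebra can be recovered from a condition on pairs
of points. \v{S}emrl \cite{Semrl} began the study of such conditions for
automorphisms and derivations of operator algebras. A map is called
\emph{2-local} with respect to a class of linear maps if, on each pair of points,
it agrees with some member of the class. Burgos, Fern\'andez-Polo, Garc\'es and
Peralta \cite{BFGP1} proved that 2-local $^*$-homomorphisms on von Neumann
algebras are linear, and Cabello and Peralta \cite{CP} extended this to all
C$^*$-algebras. Recent results for 2-local derivations on C$^*$-algebras can be
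found in \cite{HLL,TX}.

This note concerns \emph{triple homomorphisms}, that is, linear maps between
JB$^*$-triples which preserve the triple product. They are automatically bounded
\cite[Lemma 1]{BDH}. A map $T:E\to F$ between JB$^*$-triples, assumed neither
linear nor continuous, is a \emph{2-local triple homomorphism} if each pair
$a,b\in E$ admits a triple homomorphism $\Phi_{a,b}:E\to F$ with
\[
\Phi_{a,b}(a)=T(a),\qquad \Phi_{a,b}(b)=T(b).
\]
We keep the notation $\Phi_{a,b}$ throughout. Even between C$^*$-algebras, triple
homomorphisms need not preserve self-adjoint elements, so the results of
\cite{BFGP1,CP} do not cover these maps. The following question was posed in
\cite[Problems 1.1 and 1.2]{BFGP2}.

\begin{problem}\label{prob}
Must a 2-local triple homomorphism between C$^*$-algebras, or more generally
between JB$^*$-triples, be linear?
\end{problem}

The main theorem of that paper \cite[Theorem 3.8]{BFGP2} gives a positive answer
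when the domain is a JBW$^*$-triple. Its proof, the only earlier one we know,
combines a long series of additivity results along Peirce subspaces, the
Bunce--Wright--Mackey--Gleason theorem \cite{BW}, and a separate treatment of
JBW$^*$-algebras of type $I_2$.

We prove the same statement (Theorem \ref{t main}) by showing directly that
$T(a+e)=T(a)+T(e)$ for every element $a$ and every tripotent $e$. The whole proof
is contained in Sections \ref{s gen} and \ref{s main}, and it uses only the four
standard facts listed below. Section \ref{s general} is not needed for this
purpose. It contains a different and longer argument, which solves Problem
\ref{prob} in full (Theorem \ref{t general}).

The closest antecedent of our short proof is Mori's theorem
\cite[Section 2]{Mori} that a 2-local surjective isometry of a normed space is
affine when the extreme points of the unit ball span a dense real subspace. We
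follow his plan: show that the map is affine along special lines, find the slope
by going to infinity, and conclude by density. His first step depends on the fact
that surjective isometries preserve extreme points, which triple homomorphisms
need not do. Lemma \ref{l convex} is our substitute. Its two ingredients, fact
(F3) below and the observation that a tripotent has norm $0$ or $1$, are also
used in \cite{BFGP2}.

\subsection{Preliminaries}

A \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $E$ with a
continuous product $\{a,b,c\}=L(a,b)c$, symmetric and bilinear in $(a,c)$ and
conjugate linear in $b$, such that
\[
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),
\]
each $L(a,a)$ is hermitian with non-negative spectrum, and the cube
$a^{[3]}=\{a,a,a\}$ satisfies $\|a^{[3]}\|=\|a\|^3$. Examples are the
JB$^*$-algebras and the C$^*$-algebras, the latter with
$\{a,b,c\}=\frac12(ab^*c+cb^*a)$. A \emph{JBW$^*$-triple} is a JB$^*$-triple which
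has a Banach space predual. An element $u$ is a \emph{tripotent} if $u^{[3]}=u$;
its norm is then $0$ or $1$. Triple homomorphisms send tripotents to tripotents.

In (F1)--(F3), $u$ is a tripotent in a JB$^*$-triple $E$.

\begin{enumerate}[(F1)]
\item $E=E_2(u)\oplus E_1(u)\oplus E_0(u)$, where $E_j(u)$ is the eigenspace of
$L(u,u)$ for the value $j/2$. The associated projections $P_j(u)$ are
contractive. The \emph{Peirce rules} hold:
\[
\{E_i(u),E_j(u),E_k(u)\}\subseteq E_{i-j+k}(u),
\]
where $E_l(u)=\{0\}$ for $l\notin\{0,1,2\}$, and $L(x,z)=L(z,x)=0$ for
$x\in E_2(u)$, $z\in E_0(u)$ \cite[Section 1]{FR}.

\item If $u\ne0$, then $E_2(u)$ is a JB$^*$-algebra with unit $u$ and involution
$x\mapsto\{u,x,u\}$ \cite[Theorem 2.2]{BKU}, \cite[Theorem 3.7]{KU}. Its states
(the functionals $\rho$ with $\|\rho\|=\rho(u)=1$) are hermitian and separate its
points (cf.\ \cite[Lemma 3.6.8]{HS}). In particular, $u$ is an extreme point of
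the closed unit ball of $E_2(u)$.

\item If $\|x\|\le1$ and $P_2(u)x=u$, then $x-u\in E_0(u)$
\cite[Lemma 1.6]{FR}.

\item In a JBW$^*$-triple, the linear span of the tripotents is norm dense
\cite[Lemma 3.11]{Horn}. This is a form of the spectral theorem.
\end{enumerate}

\section{Generalities on 2-local triple homomorphisms and tripotents}
\label{s gen}

The first lemma is routine and is part of \cite[Lemma 2.1]{BFGP2}. We include
its proof.

\begin{lemma}\label{l basic}
Let $T:E\to F$ be a 2-local triple homomorphism between JB$^*$-triples. Then:
\begin{enumerate}[$(a)$]
\item $T(\lambda a)=\lambda T(a)$ for all $a\in E$ and $\lambda\in\mathbb C$;
\item each $\Phi_{a,b}$ is contractive, and $\|T(a)-T(b)\|\le\|a-b\|$ for all
$a,b\in E$;
\item if $T$ is additive, it is a triple homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, use $\Phi_{a,\lambda a}$. For $(b)$, a triple homomorphism $\Phi$
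satisfies $\|\Phi(x)\|^3=\|\Phi(x^{[3]})\|\le\|\Phi\|\,\|x\|^3$, so
$\|\Phi\|^3\le\|\Phi\|$ and $\|\Phi\|\le1$. Now note that
$T(a)-T(b)=\Phi_{a,b}(a-b)$.

In $(c)$, the map $T$ is linear by $(a)$, and $\Phi_{a,a^{[3]}}$ shows that
$T(a^{[3]})=T(a)^{[3]}$. Cubes determine the triple product, because
$4\{x,y,x\}=\sum_{k=0}^3 i^k(x+i^ky)^{[3]}$ and the product is symmetric and
bilinear in its outer variables.
\end{proof}

The midpoint of two different tripotents can be a tripotent, as $1$ and $-1$ in
$\mathbb C$ show. No other interior point of the segment can be one.

\begin{lemma}\label{l convex}
Let $v$ and $w$ be tripotents in a JB$^*$-triple $F$, and let $0<\theta<1$ with
$\theta\ne\frac12$. If $u=\theta v+(1-\theta)w$ is a tripotent, then $u=v=w$.
\end{lemma}

\begin{proof}
We have $u=\theta P_2(u)v+(1-\theta)P_2(u)w$, where $P_2(u)v$ and $P_2(u)w$ lie
in the closed unit ball of $F_2(u)$. Both are therefore equal to $u$, by (F2), or
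trivially if $u=0$. By (F3), $v_0=v-u$ and $w_0=w-u$ belong to $F_0(u)$. The
Peirce rules give
\[
u+v_0=(u+v_0)^{[3]}=u+v_0^{[3]},
\]
so $v_0$ is a tripotent, and likewise $w_0$. Since $\theta v_0+(1-\theta)w_0=0$,
we have $\theta\|v_0\|=(1-\theta)\|w_0\|$. Both norms belong to $\{0,1\}$ and
$\theta\ne1-\theta$, so $v_0=w_0=0$.
\end{proof}

\section{2-local triple homomorphisms on a JBW$^*$-triple}\label{s main}

\begin{proposition}\label{p tripotent}
Let $T:E\to F$ be a 2-local triple homomorphism between JB$^*$-triples. Then
$T(a+e)=T(a)+T(e)$ for every $a\in E$ and every tripotent $e\in E$.
\end{proposition}

\begin{proof}
For real numbers $s<t$, the difference quotient
\[
q(s,t)=\frac{T(a+te)-T(a+se)}{t-s}=\Phi_{a+se,\,a+te}(e)
\]
is a tripotent. For $n\ge3$ we have
$q(0,n)=\frac1n\,q(0,1)+\left(1-\frac1n\right)q(1,n)$, so Lemma \ref{l convex}
gives $q(0,1)=q(0,n)$. By the homogeneity of $T$, this says that
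\[
T(a+e)-T(a)=T\left(e+\tfrac1n\,a\right)-\tfrac1n\,T(a).
\]
As $T$ is continuous, the right-hand side tends to $T(e)$ when $n\to\infty$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{BFGP2}}]\label{t main}
Let $E$ be a JBW$^*$-triple, $F$ a JB$^*$-triple, and $T:E\to F$ a 2-local triple
homomorphism. Then $T$ is linear and preserves triple products.
\end{theorem}

\begin{proof}
Consider the set
\[
G=\{b\in E:\ T(a+b)=T(a)+T(b)\text{ for all }a\in E\}.
\]
It is closed under sums by its definition, under scalar multiples by Lemma
\ref{l basic}$(a)$, and under norm limits by Lemma \ref{l basic}$(b)$. It
contains every tripotent by Proposition \ref{p tripotent}, so $G=E$ by (F4). Thus
$T$ is additive, and Lemma \ref{l basic}$(c)$ applies.
\end{proof}

Von Neumann algebras and JBW$^*$-algebras are JBW$^*$-triples, so we also recover
\cite[Theorem 3.5 and Corollary 3.6]{BFGP2}.

\begin{corollary}
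A 2-local triple homomorphism defined on a von Neumann algebra or on a
JBW$^*$-algebra, with values in a JB$^*$-triple, is a linear triple homomorphism.
\hfill$\Box$
\end{corollary}

The predual was used only through (F4). The same proof therefore works whenever
the tripotents of $E$ span a dense subspace. This includes every unital
C$^*$-algebra, since such an algebra is spanned by its unitaries.

\section{2-local triple homomorphisms on a general JB$^*$-triple}
\label{s general}

A JB$^*$-triple may have no non-zero tripotents, so Problem \ref{prob} calls for
another argument. In this section $T:E\to F$ is a 2-local triple homomorphism
between arbitrary JB$^*$-triples, and
\[
\delta(x,y)=T(x+y)-T(x)-T(y)\qquad(x,y\in E).
\]
We need two further standard facts.

\begin{enumerate}
\item[(F5)] The bidual $E^{**}$ is a JBW$^*$-triple containing $E$ as a
subtriple, and its product is separately weak$^*$ continuous \cite{Dineen,BT}. If
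$\|b\|\le1$, the closed subtriple generated by $b$ is isometrically triple
isomorphic to $C_0(S)$, where $S\subseteq(0,1]$, $S\cup\{0\}$ is compact, and $b$
corresponds to the function $t\mapsto t$ \cite[Section 1]{Kaup}. On passing to
biduals, each bounded Borel function $g:[0,1]\to\mathbb C$ defines
$g(b)\in E^{**}$. This assignment is linear, $\|g(b)\|\le\sup|g|$, and
$\{g_1(b),g_2(b),g_3(b)\}=(g_1\overline{g_2}g_3)(b)$.

\item[(F6)] If $u$ is a tripotent in a JB$^*$-triple and $\omega$ is a functional
with $\|\omega\|=\omega(u)=1$, then $\omega=\omega P_2(u)$
\cite[Proposition 1]{FR}.
\end{enumerate}

If $g$ is continuous and $g(0)=0$, then $g$ is a uniform limit of odd
polynomials. Hence $g(b)\in E$, and $\Phi(g(b))=g(\Phi(b))$ for every triple
homomorphism $\Phi$. Taking $\Phi=\Phi_{b,g(b)}$, we get
\begin{equation}\label{e calculus}
T(g(b))=g(T(b)).
\end{equation}

\begin{lemma}\label{l hermitian}
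Let $m\in E$ have norm one, and put
\begin{align*}
D&=\{\omega\in E^*:\|\omega\|=\omega(m)=1\},\\
H&=\{h\in E:\omega(h)\in\mathbb R\text{ for all }\omega\in D\}.
\end{align*}
Then $E=H+iH$.
\end{lemma}

\begin{proof}
The element $s=\chi_{\{1\}}(m)\in E^{**}$ is a tripotent, and
$m-s\in E^{**}_0(s)$. The Peirce rules give $P_2(s)\{m,x,m\}=\{s,P_2(s)x,s\}$ for
$x\in E$. Let $\omega\in D$. On the subtriple $C_0(S)$ generated by $m$, it is a
measure of norm at most one whose integral against $t$ is $1$, hence the point
mass at $1$. So $\omega(s)=1$. By (F6) and (F2), $\omega=\omega P_2(s)$ and
$\omega$ is hermitian on $E_2^{**}(s)$. Therefore
$\omega\{m,x,m\}=\overline{\omega(x)}$. It follows that $x+\{m,x,m\}\in H$ and
$x-\{m,x,m\}\in iH$.
\end{proof}

The next proof borrows two ideas. Studying a Lipschitz function along a line on
which it is isometric goes back to Figiel \cite{Figiel}. Deducing additivity from
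the fact that certain differences are real is in the spirit of \cite{KS,CP}.

\begin{proposition}\label{p scalar}
Let $m\in E$ and $\varphi\in F^*$ satisfy $\|m\|\le1$, $\|\varphi\|\le1$ and
$\varphi(T(m))=1$. Then $\psi=\varphi\circ T$ is additive.
\end{proposition}

\begin{proof}
The function $\psi$ is homogeneous and $1$-Lipschitz, and $\|m\|=1$. Let $D$ and
$H$ be as in Lemma \ref{l hermitian}. Since $\psi(nm)=n$, we have
$|\psi(x+nm)-n|\le\|x\|$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and
define
\[
f(x)=\lim_{\mathcal U}\big(\psi(x+nm)-n\big)\qquad(x\in E).
\]
Note that $f(0)=0$. Given $x,y\in E$, the contractive functionals
$\omega_n=\varphi\circ\Phi_{x+nm,\,y+nm}$ satisfy
\[
\omega_n(x-y)=\psi(x+nm)-\psi(y+nm),\qquad
\omega_n(m)=\frac{\psi(x+nm)-\omega_n(x)}{n}\longrightarrow1.
\]
Their weak$^*$ limit $\omega$ along $\mathcal U$ thus belongs to $D$, and
$f(x)-f(y)=\omega(x-y)$. Consequently, for $\lambda\in\mathbb C$,
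\begin{equation}\label{e real}
x-y\in\lambda H\quad\Longrightarrow\quad f(x)-f(y)\in\lambda\mathbb R.
\end{equation}

Let $h,k\in H$. By \eqref{e real}, $f$ is real on $H$, and
\[
\re f(h+ik)=f(h),\qquad \im f(h+ik)=\im f(ik).
\]
Again by \eqref{e real}, $f(h+k)-f(h+ik)\in(1-i)\mathbb R$. The real and
imaginary parts of this number add up to zero, that is,
$f(h+k)=f(h)+\im f(ik)$. The case $h=0$ gives $\im f(ik)=f(k)$, so $f$ is
additive on $H$. Since $\re f(h+ik)=f(h)$ and $E=H+iH$, the function $\re f$ is
additive on $E$.

Finally, $|\psi(x+nm)-\psi(x)|\le n$ gives $\re f\le\re\psi$. Both sides are odd
functions, so they are equal. Hence $\re\psi$ is additive, and so is
$\im\psi$, because $\im\psi(x)=\re\psi(-ix)$.
\end{proof}

\begin{corollary}\label{c defect}
Let $m\in E$ with $\|m\|\le1$, and let $u\in F^{**}$ be a tripotent with
$T(m)-u\in F_0^{**}(u)$. Then $\delta(x,m)\in F_0^{**}(u)$ for all $x\in E$.
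\end{corollary}

\begin{proof}
We may assume that $u\ne0$. Put $z=T(x+m)-T(x)$, so that $\|z\|\le1$. For each
state $\rho$ of $F_2^{**}(u)$, Proposition \ref{p scalar} applies to
$\varphi=\rho P_2(u)|_F$ and gives $\rho(P_2(u)z)=\varphi(T(m))=1$. Thus
$P_2(u)z=u$ by (F2), and $z-u\in F_0^{**}(u)$ by (F3). Now
$\delta(x,m)=(z-u)-(T(m)-u)$.
\end{proof}

\begin{theorem}\label{t general}
Every 2-local triple homomorphism $T:E\to F$ between JB$^*$-triples is linear and
preserves triple products.
\end{theorem}

\begin{proof}
Let $x,b\in E$ with $\|b\|\le1$, and put $c=T(b)$. For $0<\varepsilon<1$, let
$\chi$ be the characteristic function of $[\varepsilon,1]$ and set
\[
g_\pm(t)=t\pm i\sqrt{\min\{1,t/\varepsilon\}^2-t^2}\qquad(0\le t\le1).
\]
These functions are continuous, $|g_\pm(t)|=\min\{1,t/\varepsilon\}$, and
$g_+(t)+g_-(t)=2t$. The elements $m_\pm=g_\pm(b)$ lie in the closed unit ball of
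$E$ and have sum $2b$. By \eqref{e calculus}, $T(m_\pm)=g_\pm(c)$, so
$T(m_+)+T(m_-)=T(2b)$ and
\begin{equation}\label{e split}
\delta(x,2b)=\delta(x,m_+)+\delta(x+m_+,m_-).
\end{equation}
By (F5), the elements $u_\pm=(\chi g_\pm)(c)$ are tripotents in $F^{**}$ with
$T(m_\pm)-u_\pm\in F_0^{**}(u_\pm)$. Corollary \ref{c defect} places the two
terms on the right of \eqref{e split} in $F_0^{**}(u_+)$ and $F_0^{**}(u_-)$,
respectively. The element $c_\varepsilon=(t\chi)(c)$ belongs to both
$F_2^{**}(u_+)$ and $F_2^{**}(u_-)$, so the Peirce rules give
$L(c_\varepsilon,\delta(x,2b))=0$. Since $\|c-c_\varepsilon\|\le\varepsilon$,
letting $\varepsilon\to0$ gives $L(T(b),\delta(x,2b))=0$. By homogeneity,
\[
L(T(y),\delta(x,y))=0\qquad\text{for all }x,y\in E.
\]
Fix $x,y\in E$ and put $d=\delta(x,y)=\delta(y,x)=-\delta(-y,x+y)$. The last
display, applied to these three expressions, gives
\[
L(T(y),d)=L(T(x),d)=L(T(x+y),d)=0.
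\]
Hence $L(d,d)=0$, so $d^{[3]}=0$ and $d=0$. Thus $T$ is additive, and Lemma
\ref{l basic}$(c)$ applies.
\end{proof}

\end{document}
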